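\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\uL}{\underline L}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\ev}{\operatorname{ev}}
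\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Products of elliptic curves]{On the integral Hodge conjecture for products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of complex elliptic curves. We show that every integral Hodge class on $X$ is an integral combination of classes of abelian subvarieties in two situations: if $X$ is a product of arbitrary powers of five elliptic curves, and if the factors of $X$ are quotients of one curve by cyclic subgroups with pairwise trivial intersections. In the second situation, the integral Hodge ring can need generators of arbitrarily large degree. The proofs reduce to a spanning property of determinants in tensor products of rank two lattices, which we check by counting leading monomials.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. For an abelian variety $X$, let
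$$
\Ab(X)\subset \Hdg(X)\subset H_\ast(X,\Z)
$$
denote the subgroup generated by the classes of abelian subvarieties and the group of integral Hodge classes, respectively. The integral Hodge conjecture asserts that all elements of $\Hdg(X)$ are algebraic. By \cite{EGFS}, it fails for very general principally polarized abelian varieties of dimension at least four.

We study the conjecture for products of elliptic curves. Our first result is the following.

\begin{theorem}\label{thm:five}
Let $E_1,\dots,E_5$ be elliptic curves and let $X=E_1^{a_1}\times\dots\times E_5^{a_5}$ with arbitrary $a_i\geq 0$. Then $\Ab(X)=\Hdg(X)$. In particular, $X$ satisfies the integral Hodge conjecture in all degrees.
\end{theorem}

More generally, the conclusion holds for any product of elliptic curves in which each isogeny class without complex multiplication (CM) is represented by at most five isomorphism classes. Our second result allows any number of isomorphism classes.

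\begin{theorem}\label{thm:star}
Let $E$ be an elliptic curve and let $C_1,\dots,C_n\subset E$ be finite cyclic subgroups, possibly trivial, with $C_i\cap C_j=0$ for $i\neq j$. Then $X=E/C_1\times\dots\times E/C_n$ satisfies $\Ab(X)=\Hdg(X)$, and hence the integral Hodge conjecture in all degrees.
\end{theorem}

Neither theorem restricts the dimension of $X$ or the degrees of the isogenies between its factors. We do not settle the case of an arbitrary product of elliptic curves.

With rational coefficients, the Hodge ring of a product of elliptic curves is generated by divisors; this goes back to Tate \cite{Tate} and Imai \cite{Imai}. The integral ring behaves differently, as the proof of Theorem \ref{thm:star} shows.

\begin{corollary}\label{cor:generators}
For every $c\geq 2$, there is a product of $2c$ elliptic curves whose ring of integral Hodge classes is not generated by classes of codimension less than $c$.
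\end{corollary}

Earlier integral results concern curve classes. Grabowski \cite{Grabowski} proved the integral Hodge conjecture for abelian threefolds. Beckmann and de Gaay Fortman \cite{BdGF} proved it for one-cycles on products of Jacobians, and so in particular on products of elliptic curves. Our results concern the codimensions $2\leq c\leq\dim X-2$ as well. A related question, on fourfolds isogenous to a product of two surfaces, is raised in \cite[Problem 32]{Report}.

The main case is that of pairwise isogenous curves $E_1,\dots,E_n$ without CM, where we translate the problem into linear algebra. Fix a prime $p$. Isogenies identify all $H_1(E_i,\Q)$ with one two-dimensional vector space $V$. The groups $L_i\coloneqq H_1(E_i,\Z_{(p)})$ then become $\Z_{(p)}$-lattices in $V$, well defined up to homothety.

Let $x,y$ be a basis of $V$ and let $x_i,y_i$ be its copy in the $i$-th factor of $V^{\otimes n}$. We regard tensors as multilinear polynomials in these variables. For $n=2c$ and a matrix $m=(m_{ki})\in\Q^{c\times n}$, we put
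\begin{equation}\label{eq:Dm}
D_m\coloneqq \det\begin{pmatrix} (m_{ki}x_i)_{k,i}\\ (m_{ki}y_i)_{k,i}\end{pmatrix}\in V^{\otimes n}.
\end{equation}
This tensor is invariant under $\SL(V)$.

\begin{definition}
Let $\uL=(L_1,\dots,L_n)$ be a tuple of $\Z_{(p)}$-lattices in $V$. We write
$$
\cH(\uL)\coloneqq (L_1\otimes\dots\otimes L_n)\cap (V^{\otimes n})^{\SL(V)},
$$
and we let $\cD(\uL)\subset \cH(\uL)$ be the submodule spanned by those $D_m$ which lie in $\cH(\uL)$. We call $\uL$ a {\rm star} if, after rescaling the $L_i$, there is a lattice $L_0$ contained in all of them such that each $L_i/L_0$ is cyclic and $L_i\cap L_j=L_0$ for $i\neq j$.
\end{definition}

We show in Proposition \ref{prop:det-algebraic} that all elements of $\cD(\uL)$ come from abelian subvarieties. Theorems \ref{thm:five} and \ref{thm:star} then rest on the following statement about lattices.

\begin{theorem}\label{thm:lattices}
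We have $\cD(\uL)=\cH(\uL)$ in each of the following cases:
\begin{enumerate}
\item the lattices $L_i$ fall into at most five homothety classes;\label{item:five}
\item $\uL$ is a star.\label{item:star}
\end{enumerate}
\end{theorem}

Since the argument treats one prime and one isogeny class at a time, the two hypotheses can be combined.

\begin{theorem}\label{thm:local}
Let $X$ be a product of elliptic curves and let $p$ be a prime. Assume that for each isogeny class without CM, the lattices of the factors in this class satisfy \eqref{item:five} or \eqref{item:star}. Then $\Ab(X)\otimes\Z_{(p)}=\Hdg(X)\otimes\Z_{(p)}$.
\end{theorem}

To prove Theorem \ref{thm:lattices}, we exhibit enough products of determinants with distinct leading monomials. Most of the factors are the interpolation determinants which appear in the work of Castravet and Tevelev \cite{CT} on Hilbert's 14th problem. Their leading monomials over valued fields were studied by Sturmfels and Xu \cite{SX}. We use no results from these two papers. Curves with CM are easier and are treated in the appendix.

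\section{Algebraic classes via determinants}

\subsection{The case of an arbitrary product}
Let $X=E_1\times\dots\times E_n$. We call the K\"unneth summand $\bigotimes_i H_1(E_i,\Z)$ of $H_n(X,\Z)$ the \emph{multilinear part}. Note that external products of classes of abelian subvarieties are again of this form.

\begin{lemma}\label{lem:Kunneth}
The group $\Ab(X)$ is stable under the projections onto the K\"unneth summands $\bigotimes_i H_{k_i}(E_i,\Z)$.
\end{lemma}
\begin{proof}
Write $X=X'\times E$, where $E$ is any one of the factors. For an abelian subvariety $Y\subset X$, write
$$
[Y]=\gamma_0\times[0]+\gamma_1+\gamma_2\times [E],\qquad \gamma_1\in H_\ast(X',\Z)\otimes H_1(E,\Z).
$$
The class $\gamma_0$ is the pushforward of $[Y]$ to $X'$, hence an integral multiple of the class of the image of $Y$. The class $\gamma_2$ is that of a general fibre of $Y\to E$. This fibre is empty or a finite union of translates of an abelian subvariety. Thus all three summands lie in $\Ab(X)$. We conclude by applying this to each factor in turn.
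\end{proof}

\begin{lemma}\label{lem:reduction}
Assume that for every subproduct $X'$ of $X$ with pairwise isogenous factors, the multilinear Hodge classes on $X'$ lie in $\Ab(X')\otimes\Z_{(p)}$. Then $\Ab(X)\otimes\Z_{(p)}=\Hdg(X)\otimes\Z_{(p)}$.
\end{lemma}
\begin{proof}
Each K\"unneth component of a Hodge class is the product of a multilinear Hodge class on a subproduct with classes $[0]$ and $[E_i]$ on the other factors. So it suffices to treat multilinear classes. By \cite{Imai}, see also \cite[\S 3]{MZ}, the Hodge group of a product of pairwise non-isogenous elliptic curves is the product of their Hodge groups. The space of multilinear rational Hodge classes is therefore the tensor product of the corresponding spaces for the isogeny classes. The same holds integrally, because a tensor product of saturated sublattices is saturated.
\end{proof}

\subsection{The case of isogenous curves without CM}
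Assume now that the $E_i$ are pairwise isogenous without CM, and define $V$ and $\uL$ as in the introduction. The Hodge group of $V$ is $\SL(V)$, so $\cH(\uL)$ is the module of multilinear Hodge classes with coefficients in $\Z_{(p)}$. It vanishes for odd $n$. For $n=2c$, its rank is the Catalan number $\frac1{c+1}\binom{2c}{c}$. By classical invariant theory, $\cH(\uL)\otimes\Q$ is spanned by products of the \emph{brackets} $[ij]\coloneqq x_iy_j-x_jy_i$.

We will use three formal properties of \eqref{eq:Dm}. It is linear in each column of $m$. A product of such determinants in disjoint sets of variables is again one. A change of the basis of $V$ multiplies it by a power of the determinant of the base change. In particular, the validity of $\cD(\uL)=\cH(\uL)$ is not affected by permuting or rescaling the lattices.

\begin{proposition}\label{prop:det-algebraic}
We have $\cD(\uL)\subset\Ab(X)\otimes\Z_{(p)}$.
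\end{proposition}

The scaling argument below is a special case of valuated matroid intersection, cf.~\cite{Murota}. We give a direct proof from Rado's theorem \cite{Rado}: given subspaces $U_1,\dots,U_n$ of a vector space, one can choose linearly independent vectors $u_i\in U_i$ if and only if $\dim\sum_{i\in I}U_i\geq|I|$ for all $I\subset\{1,\dots,n\}$.

\begin{proof}
Let $D_m\in\cH(\uL)$ be nonzero and let $M\subset\Q^n$ be the row space of $m$. The Hodge substructure $M\otimes V\subset V^n=H_1(X,\Q)$ defines an abelian subvariety $Y\subset X$ of dimension $c=n/2$. Put $L\coloneqq\bigoplus_i L_i$ and $N\coloneqq L\cap(M\otimes V)$. Then $[Y]$ generates $\bigwedge^nN\subset\bigwedge^nL$, and its multilinear component is a nonzero rational multiple of $D_m$. Let $p^{\delta}$, $\delta\geq0$, be the exact power of $p$ which divides this component.

Rescaling the columns of $m$ by nonzero rational numbers changes $Y$, but not the line $\Q D_m$. Choose a rescaling for which $\delta$ is minimal. By Lemma \ref{lem:Kunneth}, it suffices to show that $\delta=0$.

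Suppose that $\delta>0$, and denote reduction modulo $p$ by a bar. The multilinear component of $\bigwedge^n\bar N$ vanishes. Hence no choice of linear forms $u_i\in\bar L_i^\vee$ restricts to a basis of $\bar N^\vee$. By Rado's theorem, there is a subset $I$ such that $\bar N\to\bigoplus_{i\in I}\bar L_i$ has rank $r<|I|$. So $N$ has a basis in which $n-r$ of the vectors have all their $I$-components divisible by $p$.

Now divide the columns of $m$ with index in $I$ by $p$. This divides the $I$-components of the basis vectors by $p$, so their exterior product lies in $p^{-r}\bigwedge^nL$. Its multilinear component is divided by exactly $p^{|I|}$. The new value of $\delta$ is thus at most $\delta-|I|+r<\delta$, a contradiction.
\end{proof}

\subsection{Leading monomials}\label{subsec:leading}
It is convenient to enlarge the residue field. We put
$$
\cO\coloneqq\Z[t_1,\dots,t_5]_{(p)},\qquad K\coloneqq\Q(t_1,\dots,t_5),
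$$
and denote the valuation of $K$ by $v$, with $v(p)=1$. Since $\cO$ is faithfully flat over $\Z_{(p)}$, an equality of submodules may be checked after tensoring with $\cO$.

Suppose that $x,y$ is a basis of $V\otimes K$ and that $L_i\otimes\cO$ has the basis
\begin{equation}\label{eq:basis}
y,\qquad p^{-w_i}(x-a_iy),\qquad\text{where }w_i\in\Z,\ a_i\in K.
\end{equation}
We dehomogenize by setting $y_i=1$, and we write $\xi_i\coloneqq x_i-a_i$ and $z_i\coloneqq p^{-w_i}\xi_i$. A polynomial is \emph{integral} if it lies in $\cO[z_1,\dots,z_n]$.

Choose real numbers $\epsilon_i>0$ with $2\sum_i\epsilon_i<1$ such that $1,\epsilon_1,\dots,\epsilon_n$ are linearly independent over $\Q$, and put $\rho_i\coloneqq w_i+\epsilon_i$. The formula
$$
\nu\Big(\sum_\mu c_\mu\xi^\mu\Big)\coloneqq\min_\mu\Big(v(c_\mu)+\sum_i\mu_i\rho_i\Big)
$$
defines a valuation. For $F\neq0$ the minimum is attained at a unique $\mu$, and we call $\lm(F)\coloneqq\xi^\mu$ the \emph{leading monomial} of $F$. It is multiplicative in $F$. We say that $F$ is \emph{normalized} if the corresponding term of $F$ is $z^\mu$.

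\begin{lemma}\label{lem:criterion}
\begin{enumerate}
\item If $F$ has degree at most two in each variable and $\nu(F)\geq0$, then $F$ is integral. This applies in particular if such an $F$ is normalized.
\item Let $R$ be a free $\cO$-module of rank at most $r$ which consists of integral polynomials. Then any $r$ normalized elements of $R$ with distinct leading monomials form a basis of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first item, each term $cz^\mu$ of $F$ satisfies $v(c)\geq-\sum_i\mu_i\epsilon_i>-1$. For the second item, note that the leading term of a normalized integral polynomial is the term of its reduction modulo $p$ for which $\sum_i\mu_i\epsilon_i$ is smallest. The $r$ reductions are thus linearly independent, and Nakayama's lemma applies.
\end{proof}

For $S\subset\{1,\dots,n\}$ of cardinality $2u>0$, let $P_S$ be the determinant \eqref{eq:Dm} in the variables indexed by $S$, for the matrix
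$$
(a_i^k)_{0\leq k<u,\ i\in S}.
$$
It is an invariant with coefficients in $K$. We write $a_{ij}\coloneqq a_i-a_j$ and $\Delta(I)\coloneqq\prod_{i,j\in I,\,i<j}a_{ij}$.

\begin{lemma}\label{lem:PS}
We have
$$
P_S=\sum_{\substack{I\subset S\\ |I|\in\{u-1,u\}}}\pm\,\Delta(I)\,\Delta(S\setminus I)\prod_{i\in I}\xi_i .
$$
\end{lemma}
\begin{proof}
For $0\leq k\leq u-2$, subtract the row $(a_i^{k+1})_i$ from the row $(a_i^kx_i)_i$. The rows are then
\begin{equation}\label{eq:rows}
(a_i^k\xi_i)_i\ \ (0\leq k\leq u-2),\qquad (a_i^u+a_i^{u-1}\xi_i)_i,\qquad (a_i^k)_i\ \ (0\leq k\leq u-1).
\end{equation}
Split the middle row into its two summands. In both resulting determinants, Laplace expansion along the rows which involve the $\xi_i$ gives products of two Vandermonde determinants.
\end{proof}

\section{Construction of determinants for five lattices}\label{sec:five}

In this section we fix five lattices $L_1,\dots,L_5\subset V$, not necessarily distinct. For $d\in\Z_{\geq0}^5$, let $\cD_d\subset\cH_d$ be the modules attached to the tuple in which $L_i$ is repeated $d_i$ times. Let $R_d$ be the module of $\SL(V)$-invariant elements of $\bigotimes_i\Sym^{d_i}L_i$. Identifying the copies of each variable gives a map
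$$
\sym\colon\cH_d\longrightarrow R_d,
$$
and $A\coloneqq\bigoplus_d\sym(\cD_d)$ is a subring of $R\coloneqq\bigoplus_dR_d$. We will prove the following.

\begin{theorem}\label{thm:A=R}
We have $A=R$.
\end{theorem}

\subsection{From polynomials to tensors}

\begin{lemma}\label{lem:tensors}
If $A=R$, then $\cD_d=\cH_d$ for all $d$.
\end{lemma}
\begin{proof}
We use a standard basis of tensor powers, cf.~\cite{GK,FK}. Let $L$ be a lattice with basis $y,z$. In a word of length $r$ in these letters, read $z$ as an opening and $y$ as a closing parenthesis. This gives a partial matching $\pi$ of the positions, say with $k$ pairs. The unmatched letters read $y^az^{r-2k-a}$, and for a given $\pi$ every $0\leq a\leq r-2k$ occurs exactly once. Let
$$
\iota_\pi\colon L^{\otimes(r-2k)}\longrightarrow L^{\otimes r}
$$
insert $z\otimes y-y\otimes z$ at each pair of $\pi$. Then $\iota_\pi(y^az^{r-2k-a})$ is the original word plus a combination of lexicographically smaller ones. So these tensors form a basis of $L^{\otimes r}$.

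Comparing characters, we see that $V^{\otimes r}\cong\bigoplus_\pi\Sym^{r-2k(\pi)}V$. Let $F^k$ be the span of the basis vectors with at least $k$ pairs. It lies in the sum of the isotypic components of highest weight at most $r-2k$. It is saturated and has the right rank, so it is the intersection of this sum with $L^{\otimes r}$. The kernel of $L^{\otimes(r-2k)}\to\Sym^{r-2k}L$ involves only smaller highest weights. Hence the $\iota_\pi$ induce an isomorphism
$$
\bigoplus_{k(\pi)=k}\Sym^{r-2k}L\ \cong\ F^k/F^{k+1},
$$
which is $\SL(V)$-equivariant over $\Q$.

Now filter $\bigotimes_iL_i^{\otimes d_i}$ by the total number of pairs, and let $G\in\cH_d$ lie in the $k$-th step. Its image in the graded piece is a tuple of invariants $g_\pi\in R_{d(\pi)}$, where $\pi$ runs through tuples of partial matchings. By assumption, $g_\pi=\sym(G_\pi)$ with $G_\pi\in\cD_{d(\pi)}$. Each $\iota_\pi(G_\pi)$ is a product of $G_\pi$ with integral multiples of brackets, and so lies in $\cD_d$. The invariant $G-\sum_\pi\iota_\pi(G_\pi)$ lies in the next step, and we conclude by descending induction on $k$.
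\end{proof}

\subsection{Determinants in small degree}

\begin{lemma}\label{lem:four}
We have $\cD(\uL)=\cH(\uL)$ for any tuple of at most four lattices.
\end{lemma}
\begin{proof}
It suffices to see that every rational invariant is of the form $D_m$. This is clear for $n=2$. For $n=4$, let the first three columns of $m$ be $(1,0)$, $(0,1)$ and $(1,1)$. If the last column is $(1,0)$ or $(0,1)$, then $D_m$ is $\pm[14][23]$ or $\pm[13][24]$. These two invariants form a basis, and $D_m$ is linear in the last column.
\end{proof}

\begin{lemma}\label{lem:six}
For $d=(2,1,1,1,1)$, we have $\cD_d=\cH_d$.
\end{lemma}
\begin{proof}
We give the second copy of $L_1$ the index $0$. Let $b_{ij}$ be a generator of $\cH(L_i,L_j)$. It is a bilinear form on $L_i^\vee\times L_j^\vee$ which is nonzero modulo $p$. Choose $\lambda_i\in L_i^\vee$, $1\leq i\leq5$, such that
$$
b_{12}(\lambda_1,\lambda_2),\quad b_{13}(\lambda_1,\lambda_3),\quad b_{23}(\lambda_2,\lambda_3),\quad b_{45}(\lambda_4,\lambda_5)
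$$
are units. This can be done one index at a time, since each $\lambda_i$ has to avoid at most two points of $\mathbb P^1(\F_p)$. Changing the $\lambda_i$ modulo $p$, we may assume that no two of them are proportional in $V^\vee$.

Evaluation at $\lambda_1,\dots,\lambda_5$ gives a map $\ev\colon\cH_d\to L_1$. The vector $\ev(b_{01}b_{23}b_{45})$ is primitive and is killed by $\lambda_1$, because $b_{01}$ is a perfect alternating form. On $\ev(b_{02}b_{13}b_{45})$, the form $\lambda_1$ takes a unit value. Hence $\ev(\cD_d)=L_1$. It remains to show that the kernel of $\ev$, which has rank $5-2=3$, consists of determinants.

Let $m$ have the columns
$$
m_i=\big(\lambda_i(x)^2,\ \lambda_i(x)\lambda_i(y),\ \lambda_i(y)^2\big),\qquad1\leq i\leq5,
$$
together with an arbitrary column $m_0\in\Q^3$. After evaluation, the entries of five of the columns in \eqref{eq:Dm} are cubic monomials in $\lambda_i(x),\lambda_i(y)$. These columns lie in a space of dimension four, so $\ev(D_m)=0$. If $m_0\neq0$, then $m_0$ forms a basis together with two of the $m_i$, and the other three $m_i$ form a basis as well. Laplace expansion then gives $D_m\neq0$. So $m_0\mapsto D_m$ is an injective linear map from $\Q^3$ to $\ker(\ev)\otimes\Q$, hence surjective.
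\end{proof}

\subsection{Coordinates}
Fix a basis $x,y$ of $V$. After rescaling, $L_i$ has a basis as in \eqref{eq:basis} with $a_i\in\Q$. Replacing $a_i$ by $a_i+p^{w_i}t_i$, we arrange that
\begin{equation}\label{eq:disjoint}
v(a_{ij})\leq\min(w_i,w_j)<\min(\rho_i,\rho_j)\qquad\text{for }i\neq j.
\end{equation}
In particular, $\lm([ij])=1$. We number the lattices in such a way that $J=\{3,4,5\}$ minimizes $v(\Delta(J))-\sum_{j\in J}\rho_j$ among all triples $J$.

As above, a second copy of the variable $x_1$ is called $x_0$. We put $\xi_0\coloneqq x_0-a_1$ and extend $\nu$ by giving $\xi_0$ the weight $\rho_1$. For a polynomial $F$, let $F^\circ$ be its restriction to $\xi_3=\xi_4=\xi_5=0$.

\begin{lemma}\label{lem:slice}
Let $F$ be a multilinear invariant over $K$, either in four of the variables $x_1,\dots,x_5$ or in $x_0,\dots,x_5$. Then $\nu(F)=\nu(F^\circ)$.
\end{lemma}
\begin{proof}
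Extend $v$ to an algebraically closed field with value group $\mathbb R$, and consider the discs $\B_i\coloneqq\{x\mid v(x-a_i)\geq\rho_i\}$ in this field, with $\B_0\coloneqq\B_1$. Then $\nu(F)$ is the minimum of $v\circ F$ on $\prod_i\B_i$. Likewise, $\nu(F^\circ)$ is its minimum on the slice where $x_j=a_j$ for $j=3,4,5$. Let $b$ be a product of brackets of the same multidegree as $F$ which does not involve $[01]$. The function $F/b$ is invariant under M\"obius transformations, and $v\circ b$ is constant on $\prod_i\B_i$ by \eqref{eq:disjoint}. So it suffices to move any point of $\prod_i\B_i$ into the slice by M\"obius transformations which preserve all the discs.

Put $\theta(x)\coloneqq(x-a_4)/(x-a_5)$. By \eqref{eq:disjoint}, the discs $\B_4$ and $\B_5$ are defined by conditions on $v(\theta(x))$. For $i=1,2,3$, we have
$$
\frac{\theta(x)}{\theta(a_i)}-1=\frac{(x-a_i)\,a_{45}}{(x-a_5)\,a_{i4}},
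$$
and so $\B_i$ is the set where this expression has valuation at least
$$
\tau_i\coloneqq\rho_i+v(a_{45})-v(a_{i4})-v(a_{i5})>0.
$$
Our numbering gives $\tau_3\geq\max(\tau_1,\tau_2)$. The transformations $\theta\mapsto\zeta\theta$ with $v(\zeta-1)\geq\tau_3$ therefore preserve all the discs. They fix $a_4$ and $a_5$ and act transitively on $\B_3$. The same holds with $3,4,5$ permuted, so we can move $x_3,x_4,x_5$ to $a_3,a_4,a_5$ one after the other.
\end{proof}

\subsection{Existence of generators}
For $1\leq k\leq5$, let $Q_k$ be the normalized multiple of $P_{\{1,\dots,5\}\setminus\{k\}}$. By Lemmas \ref{lem:criterion} and \ref{lem:four}, the $Q_k$ and the normalized brackets lie in $A\otimes\cO$.

\begin{lemma}\label{lem:Qk}
There is a partition $\{1,\dots,5\}=J_1\sqcup J_2$ with $2\in J_1$ and $1\in J_2$, such that $\lm(Q_k)=\xi_1$ for $k\in J_1$ and $\lm(Q_k)=\xi_2$ for $k\in J_2$.
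\end{lemma}
\begin{proof}
By Lemmas \ref{lem:PS} and \ref{lem:slice}, $\lm(Q_k)$ is one of $\xi_1$, $\xi_2$, $\xi_1\xi_2$, and it does not involve $\xi_k$. It remains to exclude $\xi_1\xi_2$ for $S=\{1,2,i,j\}$. Up to sign, the coefficients of $\xi_1$, $\xi_2$ and $\xi_1\xi_2$ in $P_S$ are
$$
a_{2i}a_{2j}a_{ij},\qquad a_{1i}a_{1j}a_{ij},\qquad a_{12}a_{ij}.
$$
By the ultrametric inequality and symmetry, we may assume that $v(a_{12})\geq v(a_{2i})$. Since $\rho_2>v(a_{2j})$, the term with $\xi_1\xi_2$ has larger valuation than the term with $\xi_1$.
\end{proof}

If one part of this partition is a singleton, we need one more generator. Exchanging the indices $1$ and $2$ if necessary, we may then assume that $J_2=\{1\}$.

\begin{lemma}\label{lem:f}
If $J_2=\{1\}$, then $A\otimes\cO$ contains a normalized element $f$ of multidegree $(2,1,1,1,1)$ with $\lm(f)\in\{\xi_2,\xi_1^2\}$.
\end{lemma}
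\begin{proof}
Consider the map $H\mapsto H^\circ$ on the five-dimensional space of multilinear invariants in $x_0,\dots,x_5$. It is injective, because the M\"obius group is triply transitive. A product of three brackets in six variables vanishes when four of the variables coincide. The image thus lies in the space of multi-affine polynomials in $x_0,x_1,x_2$ which vanish at $(a_j,a_j,a_j)$ for $j=3,4,5$. This space has dimension $8-3=5$, so it equals the image.

Both summands of
$$
H^\circ\coloneqq\xi_0\,Q_5^\circ+\gamma\,\xi_2\,(x_0-a_3)(x_1-a_4)
$$
vanish at the first two of these points. We choose $\gamma\in K$ such that the sum vanishes at the third. Let $H$ be the invariant with this restriction, and put $f\coloneqq\sym(H)$.

Setting $x_0=x_1$ does not change the valuation of either summand. Afterwards, the first summand has leading monomial $\xi_1^2$, since $5\in J_1$, and the second is zero or has leading monomial $\xi_2$. No cancellation occurs, so $\nu(f^\circ)=\nu(H^\circ)$ and $\lm(f^\circ)\in\{\xi_2,\xi_1^2\}$. By Lemma \ref{lem:slice},
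$$
\nu(f)\geq\nu(H)=\nu(H^\circ)=\nu(f^\circ)\geq\nu(f).
$$
Hence $\lm(f)=\lm(f^\circ)$ and $\nu(f)=\nu(H)$. Rescale $H$ so that $f$ is normalized. Then $\nu(H)\geq0$, and so $H$ is integral by the argument of Lemma \ref{lem:criterion}. Lemma \ref{lem:six} now shows that $f\in A\otimes\cO$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A=R}}
Fix $d$ with $R_d\neq0$ and write $\sum_id_i=2c$. We use the notation $t_+\coloneqq\max(t,0)$. For an integer $e\geq0$, put
$$
s(e)\coloneqq e-\sum_{i=1}^5(e-d_i)_+ .
$$
We call $e$ \emph{admissible} if $s(e)\geq0$ and $e\leq c-d_i$ for all $i$.

\begin{lemma}\label{lem:upper}
We have $\rk R_d\leq\sum_{e\ \mathrm{admissible}}(s(e)+1)$.
\end{lemma}
\begin{proof}
Dividing by a fixed product of brackets of multidegree $d$, we view the elements of $R_d\otimes K$ as regular functions on the smooth surface $M_{0,5}$. We filter them by the order of vanishing at the point $a=(a_1,\dots,a_5)$. Let $F$ have order exactly $e$.

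Let $\Gamma_k\subset M_{0,5}$ be the curve through $a$ along which only the $k$-th point moves. For $k\neq l$, fixing the other three points makes $\xi_k,\xi_l$ local coordinates at $a$, with $\Gamma_k=\{\xi_l=0\}$ and $\Gamma_l=\{\xi_k=0\}$. So the five curves have distinct tangents. Since $F$ has degree at most $d_k$ in $\xi_k$, its initial form is divisible by $\xi_l^{(e-d_k)_+}$. Thus the initial form is a binary form of degree $e$ with a prescribed factor of degree $e-s(e)$. It follows that $s(e)\geq0$ and that the $e$-th graded piece has dimension at most $s(e)+1$.

Finally, move the $k$-th point to $\infty$. Then $F$ becomes a nonzero polynomial of degree $c-d_k$ in the other four points. These parametrize $M_{0,5}$ by a smooth morphism, so $e\leq c-d_k$.
\end{proof}

By Lemmas \ref{lem:criterion} and \ref{lem:upper}, it suffices to attach to each admissible $e$ and each $0\leq j\leq s(e)$ a normalized element of $A\otimes\cO$ of multidegree $d$, in such a way that the leading monomial determines $(e,j)$.

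Write $s\coloneqq s(e)$, $\kappa\coloneqq c-2e$ and $\delta_i\coloneqq(d_i-e)_+$. Then
\begin{equation}\label{eq:kappa}
s+\sum_i\delta_i=2\kappa\qquad\text{and}\qquad0\leq\delta_i\leq\kappa .
\end{equation}
Indeed, the equality follows from the definitions and shows that $\kappa\geq0$, while $d_i-e\leq\kappa$ by admissibility. We use products
\begin{equation}\label{eq:product}
f^h\cdot\prod_{k=1}^5Q_k^{(e-d_k)_++j_k}\cdot b,\qquad h+\sum_kj_k=s,\quad h,j_k\geq0,
\end{equation}
where $b$ is a product of normalized brackets. In order to reach multidegree $d$, the factor $b$ must have multidegree $r$, where
$$
r_1=\delta_1+j_1-h,\qquad r_i=\delta_i+j_i\quad(i\neq1),\qquad\sum_ir_i=2(\kappa-h).
$$
Such a product of brackets exists whenever $0\leq r_i\leq\kappa-h$ for all $i$, as one sees by repeatedly pairing two indices with largest entries. We also note that, by \eqref{eq:kappa},
\begin{equation}\label{eq:capacity}
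\sum_{i\in J}(\kappa-\delta_i)\geq s\qquad\text{whenever }|J|\geq2 .
\end{equation}
\smallskip

\textbf{Case 1.} Both $J_1$ and $J_2$ have at least two elements.

We take $h=0$. By \eqref{eq:capacity}, there are $0\leq j_k\leq\kappa-\delta_k$ with $\sum_{k\in J_2}j_k=j$ and $\sum_{k\in J_1}j_k=s-j$. Then $b$ exists. The leading monomial $\xi_1^{e_1}\xi_2^{e_2}$ of \eqref{eq:product} satisfies
\begin{equation}\label{eq:exponents}
e_1+e_2=e,\qquad e_2=j+\sum_{k\in J_2}(e-d_k)_+,
\end{equation}
so it determines $(e,j)$.
\smallskip

\textbf{Case 2.} We have $J_2=\{1\}$.

We take $j_1\coloneqq\min(j,\kappa-\delta_1)$ and $h\coloneqq j-j_1$. If $h=0$, we distribute $s-j$ over $J_1$ as in Case 1. If $h>0$, we take $j_2=s-j$ and $j_3=j_4=j_5=0$. Then $r_1=\kappa-h$, and the other $r_i$ are nonnegative with sum $\kappa-h$. So $b$ exists in both situations.

If $\lm(f)=\xi_2$, then \eqref{eq:exponents} holds again. If $\lm(f)=\xi_1^2$, then
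$$
e_1+e_2=e+h,\qquad e_2=(e-d_1)_++j_1=r_1+e+h-d_1,
$$
and therefore
$$
e_1+2e_2-(c-d_1)=h-(\kappa-h-r_1).
$$
The right hand side equals $h$ if $h>0$, and it is at most zero if $h=0$. Hence $(e_1,e_2)$ determines $h$, then $e$, and then $j=j_1+h$. This proves Theorem \ref{thm:A=R}.\qed

\section{Construction of determinants for stars}\label{sec:star}

\subsection{Coordinates}
Let $\uL=(L_1,\dots,L_n)$ be a star with $n=2c$. We write $L_i=L_0+p^{-w_i}\Z_{(p)}e_i$ with $e_i\in L_0$ primitive, and order the indices so that $0\leq w_1\leq\dots\leq w_n$. The vectors $e_i$ with $w_i>0$ are pairwise independent modulo $p$.

Choose a basis $x,y$ of $L_0\otimes\cO$ such that the line spanned by $y$ modulo $p$ is not defined over $\F_p$. For $w_i>0$, the vector $e_i$ is then a unit multiple of $x-a_iy$ with $a_i\in\cO$. For $w_i=0$, we choose $a_i\in\cO$ in such a way that all $a_1,\dots,a_n$ are distinct modulo $p$. This puts us in the situation of Section \ref{subsec:leading}, where we take $\epsilon_1<\dots<\epsilon_n$. Then $0<\rho_1<\dots<\rho_n$, and all $\Delta(I)$ are units.

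For a set $S$ of cardinality $2u$, let $I(S)$ consist of its $u-1$ smallest elements, and put $w(S)\coloneqq\sum_{i\in I(S)}w_i$. Lemma \ref{lem:PS} gives
\begin{equation}\label{eq:lmPS}
\lm(P_S)=\prod_{i\in I(S)}\xi_i .
\end{equation}
The normalized multiple $\tilde P_S$ of $P_S$ is thus a unit times $p^{-w(S)}P_S$.

\subsection{Existence of a basis}

\begin{theorem}\label{thm:star-basis}
Each $\tilde P_S$ lies in $\cD((L_i)_{i\in S})\otimes\cO$. Moreover, $\cH(\uL)\otimes\cO$ has a basis which consists of products $\tilde P_{S_1}\cdots\tilde P_{S_k}$, where $\{1,\dots,n\}=S_1\sqcup\dots\sqcup S_k$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove the first assertion.

In the matrix $(a_i^k)$ which defines $P_S$, replace the columns with $w_i=0$ by arbitrary vectors in $\cO^u$. We claim that the resulting determinant is still $p^{w(S)}$ times an integral polynomial. To see this, perform the row operations that led to \eqref{eq:rows}. All entries remain integral, and in the first $u-1$ rows the entries of column $i$ are divisible by $p^{w_i}$. The claim follows by Laplace expansion along these rows.

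For $w_i>0$, let $\lambda_i\in L_0^\vee$ be a primitive linear form which kills $e_i$. Up to the unit $\lambda_i(y)^{u-1}$, the column $(a_i^k)_k$ lists the values of $\lambda_i$ on the basis $x^ky^{u-1-k}$ of $\Sym^{u-1}L_0\otimes\cO$. Changing to a basis of $\Sym^{u-1}L_0$, we find a single $g\in\operatorname{GL}_u(\cO)$ such that all these columns are unit multiples of vectors in $g\Z_{(p)}^u$. We expand each remaining column as an $\cO$-linear combination of the columns of $g$. Since \eqref{eq:Dm} is linear in each column and $D_{gm}=\det(g)^2D_m$, this writes $P_S$ as an $\cO$-linear combination of determinants $D_m$ with $m$ rational. By the claim, each $p^{-w(S)}D_m$ is integral, as required.
\smallskip

\textbf{Step 2.} We construct the basis.

Let $u_1,\dots,u_k$ be positive integers with sum $c$, and put $u_0\coloneqq0$. For $1\leq j\leq k$, let $W_j$ be any word with $u_{j-1}$ letters $+$ and $u_j-1$ letters $-$. Let $W_{k+1}$ consist of $u_k$ letters $+$. Form the word
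\begin{equation}\label{eq:word}
W_1\,(+)\,W_2\,(+)\cdots W_k\,(+)\,W_{k+1}
\end{equation}
of length $2c$, with one extra letter $+$ after each of $W_1,\dots,W_k$. Let $S_j$ consist of the positions of the letters $-$ in $W_j$, of the extra letter after $W_j$, and of the letters $+$ in $W_{j+1}$. The $S_j$ partition $\{1,\dots,n\}$. We have $|S_j|=2u_j$, and $I(S_j)$ is the set of positions of the letters $-$ in $W_j$. By \eqref{eq:lmPS}, the leading monomial of $\prod_j\tilde P_{S_j}$ is the product of the $\xi_i$ over all positions of a letter $-$ in \eqref{eq:word}.

The word determines all the choices. Indeed, if $W_1,\dots,W_{j-1}$ are known, then so is $u_{j-1}$. The word $W_j$ is the part of the remaining word which precedes its $(u_{j-1}+1)$-st letter $+$. If there is no such letter, then $j=k+1$. We thus obtain
$$
\sum_{k\geq1}\ \sum_{u_1+\dots+u_k=c}\ \prod_{j=2}^k\binom{u_{j-1}+u_j-1}{u_{j-1}}
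$$
products with distinct leading monomials. Each summand counts the rooted plane trees whose successive generations below the root have $u_k,u_{k-1},\dots,u_1$ vertices, because the binomial coefficient counts the ways to distribute $u_{j-1}$ ordered children among $u_j$ ordered parents. The sum is therefore the number of rooted plane trees with $c$ edges, which is $\frac1{c+1}\binom{2c}c=\rk\cH(\uL)$. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

\begin{example}[The case $c=2$]
The basis consists of $\tilde P_{12}\tilde P_{34}$ and $\tilde P_{1234}$. The second class has a simple description when $C_1,\dots,C_4\subset E$ are distinct subgroups of order $p$. Choose a basis $P,Q$ of $E[p]$ and integers $\alpha_i,\beta_i$ such that $\alpha_iP+\beta_iQ$ generates $C_i$. The homomorphism
$$
E^2\longrightarrow\prod_{i=1}^4E/C_i,\qquad(s,t)\longmapsto(\alpha_is+\beta_it)_i,
$$
kills the point $(P,Q)$. The pushforward of $[E^2]$ is thus divisible by $p$ as a cycle, which accounts for the factor $p^{-1}$ in $\tilde P_{1234}$.
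\end{example}

\begin{example}[The case $c=3$]
The basis and its leading monomials are as follows:
$$
\begin{array}{c|c|c|c|c}
\tilde P_{12}\tilde P_{34}\tilde P_{56}&\tilde P_{1234}\tilde P_{56}&\tilde P_{13}\tilde P_{2456}&\tilde P_{12}\tilde P_{3456}&\tilde P_{123456}\\ \hline
1&\xi_1&\xi_2&\xi_3&\xi_1\xi_2
\end{array}
$$
\end{example}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
In case \eqref{item:five}, we rescale so that homothetic lattices are equal, and apply Theorem \ref{thm:A=R} and Lemma \ref{lem:tensors}. Case \eqref{item:star} follows from Theorem \ref{thm:star-basis}, because products of determinants in disjoint variables are determinants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Conditions \eqref{item:five} and \eqref{item:star} pass to subtuples. By Lemma \ref{lem:reduction}, it is thus enough to treat multilinear classes on a product of pairwise isogenous curves. If these curves have CM, we apply Proposition \ref{prop:CM} below. Otherwise, we combine Theorem \ref{thm:lattices} with Proposition \ref{prop:det-algebraic}.
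\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:five} and \ref{thm:star}]
We check the hypothesis of Theorem \ref{thm:local} at every prime. Isomorphic curves without CM have homothetic lattices, which gives Theorem \ref{thm:five} and the generalization stated after it. In Theorem \ref{thm:star}, we take $L_0=H_1(E,\Z_{(p)})$. Then $L_i/L_0\subset V/L_0$ is the $p$-primary part of $C_i$, so the $L_i$ form a star.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generators}]
Let $E$ be a curve without CM, let $p\geq2c-1$ be a prime, and let $C_1,\dots,C_{2c}\subset E$ be distinct subgroups of order $p$. We use the coordinates of Section \ref{sec:star} for $X=\prod_iE/C_i$, where all $w_i=1$, and we identify $H^1$ with $H_1$ on each factor.

By Lemma \ref{lem:PS}, the reduction of $\tilde P_S$ modulo $p$ is homogeneous of degree $|S|/2-1$ in the $z_i$. By Theorem \ref{thm:star-basis}, the reduction of any multilinear Hodge class on a nonempty set $S$ of factors therefore has degree at most $|S|/2-1$. The multilinear component of a cup product of two Hodge classes of positive codimension is a sum of products of such classes on complementary nonempty sets. Its reduction thus has degree at most $c-2$. Since the reduction of $\tilde P_{\{1,\dots,2c\}}$ has degree $c-1$, these cup products do not span the Hodge classes of codimension $c$.
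\end{proof}

\appendix

\section{Construction of a basis for curves with CM}

\begin{proposition}\label{prop:CM}
Let $X=E_1\times\dots\times E_n$ be a product of pairwise isogenous elliptic curves with CM. Then every multilinear Hodge class on $X$ lies in $\Ab(X)\otimes\Z_{(p)}$.
\end{proposition}
\begin{proof}
Let $F$ be the CM field and $\Z[\omega]$ its ring of integers, where $\omega^2-t\omega+N=0$. The lattice $H_1(E_i,\Z)$ is an invertible module over the quadratic order $\operatorname{End}(E_i)$, so it becomes free after tensoring with $\Z_{(p)}$. We may therefore identify $H_1(E_i,\Q)$ with $F$ in such a way that $L_i$ has the basis $1$, $z_i\coloneqq p^{w_i}\omega$. We order the factors so that $0\leq w_1\leq\dots\leq w_n$.

The Hodge group is the torus of elements of norm one in $F$. So there are no nonzero multilinear Hodge classes unless $n=2c$, in which case they form a module of rank $\binom{2c}c$. For two factors, they are the kernel of the multiplication map $F\otimes F\to F$. For $i<j$, we thus have the Hodge classes
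$$
\alpha_{ij}\coloneqq z_j-p^{w_j-w_i}z_i,\qquad \beta_{ij}\coloneqq z_iz_j-tp^{w_i}z_j+Np^{w_i+w_j}
$$
in $L_i\otimes L_j$. Every multilinear integral Hodge class on $E_i\times E_j$ is a K\"unneth component of the graph of a homomorphism. So $\alpha_{ij}$ and $\beta_{ij}$ lie in $\Ab(E_i\times E_j)\otimes\Z_{(p)}$ by Lemma \ref{lem:Kunneth}. For the lexicographic order with $z_n>\dots>z_1$, their largest terms are $z_j$ and $z_iz_j$.

Consider the subsets $J\subset\{1,\dots,2c\}$ which contain at least half of every final segment $\{k,\dots,2c\}$. By the reflection principle, there are $\binom{2c}c$ of them. For such a $J$, match the elements $i\notin J$ with distinct larger elements $j\in J$, and pair up the remaining elements of $J$ arbitrarily. Multiply the classes $\alpha_{ij}$ for the pairs of the first kind and $\beta_{ij}$ for the pairs of the second kind. The product has largest term $\prod_{j\in J}z_j$. These $\binom{2c}c$ products are linearly independent modulo $p$, so they form a basis of the multilinear Hodge classes over $\Z_{(p)}$.
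\end{proof}

\end{document}
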